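\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand\kk{\Bbbk}
\newcommand\Z{\mathbb{Z}}
\newcommand\one{\mathbf{1}}
\newcommand\B{\mathbf{B}}
\newcommand\E{\mathbf{E}}
\newcommand\cH{\mathcal{H}}
\newcommand\cC{\mathcal{C}}
\newcommand\cI{\mathcal{I}}
\newcommand\Heis{\mathcal{H}\mathit{eis}}
\newcommand\AW{\mathrm{AW}}
\newcommand\W{\mathrm{W}}
\newcommand\oW{\overline{\mathrm{W}}}
\newcommand\up{{\uparrow}}
\newcommand\dn{{\downarrow}}
\newcommand\ep{\epsilon}
\newcommand\bep{\bar{\epsilon}}
\newcommand\op{\mathrm{op}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\tr}{tr}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defin}[theo]{Definition}
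\newtheorem{rem}[theo]{Remark}
\numberwithin{equation}{section}
\setenumerate[1]{label=(\alph*)}

\begin{document}

\title[Quotients of quantum Frobenius Heisenberg categories]{Basis theorems for quotients of quantum Frobenius Heisenberg categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the morphism spaces in the quotient of the quantum Frobenius Heisenberg category by any left tensor ideal generated on at most one string. They obey a Wick formula, and this property characterizes such ideals. We deduce diagram bases for all generalized cyclotomic quotients, at every central charge and with no genericity assumption, and a PBW theorem for quotients of quantum affine wreath product algebras by arbitrary ideals on the first string. We also extend the basis theorem of Brundan, Savage and Webster to all commutative ground rings.
\end{abstract}

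\maketitle

\section{Introduction}

Let $A$ be a symmetric Frobenius superalgebra over a commutative ring $\kk$, let $z,t\in\kk^\times$, and let $k\in\Z$. From these data, Brundan, Savage and Webster \cite{BSW22} construct the \emph{quantum Frobenius Heisenberg category} $\cH=\Heis_k(A;z,t)$. Its morphisms are combinations of oriented tangle diagrams with labels from $D=A[x^{\pm1}]$. Their main result \cite[Th.~9.2]{BSW22} gives a basis for each morphism space when $\kk$ is an integral domain. When $\cH$ acts on an object of a module category, the labels and bubbles satisfy further relations, and one is led to quotients of $\cH$ by left tensor ideals. In this paper we extend the basis theorem to every such quotient whose defining relations involve at most one string, over any commutative ring.

The answer has the shape of Wick's formula for Gaussian moments. Let $\cC$ be the quotient of $\cH$ by a left tensor ideal generated by endomorphisms of $\one$, $\up$ and $\dn$. For each word $X=X_1\dotsm X_n$ in $\up,\dn$, Theorem~\ref{wick} gives an explicit isomorphism
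\[
    \Hom_\cC(\one,X)\cong\bigoplus_{\pi}\ \bigotimes_{(i<j)\in\pi}\Hom_\cC(\one,X_iX_j).
\]
Here $\pi$ runs over the matchings of $X$ and the tensor products are over $\End_\cC(\one)$. No flatness or finiteness is assumed. We classify the factors that can occur (Lemma~\ref{stable}), and we show that for any other left tensor ideal these maps are not all injective (Corollary~\ref{iff}).

The main application is to \emph{generalized cyclotomic quotients}, which depend on polynomials $f,g$ of degrees $l,m$ with $k=m-l$. They are described in \cite[Th.~8.7]{BSW22} when $f,g$ are generic and the scalars form a finite-dimensional algebra over an algebraically closed field. We prove that, for all $f,g$ and all scalars, a basis is obtained from that of $\cH$ by allowing fewer than $l$ or fewer than $m$ dots on each string, according to its direction (Theorem~\ref{GCQ}). This leads to a classification of the indecomposable objects (Corollary~\ref{indec}) and to the basis theorem for $\cH$ over any commutative ring (Theorem~\ref{affine}). The Wick formula also applies to relations that are not given by a central polynomial. For instance, the quotient of the $n$-th quantum affine wreath product algebra by any two-sided ideal $I\subseteq D$, imposed on the first string, is a direct sum of $n!$ copies of $(D/I)^{\otimes n}$ (Corollary~\ref{PBW}).

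For ideals generated by a central monic polynomial, bases of these algebras are due to Ariki and Koike \cite{AK94} when $A=\kk$, and to Rosso and Savage \cite{RS20} in general. Mathas and Stroppel \cite{MS26} treat the quantum and degenerate algebras together. They also show that the affine PBW theorem forces $A$ to be symmetric in the quantum case, so that hypothesis has to stay. In the degenerate setting with $A=\kk$, the cyclotomic basis theorem for categories of central charge zero is in \cite{BCNR17}. Gao, Rui and Song, in the introduction to \cite{GRS21}, describe its extension to nonzero central charge as expected but apparently hard. Our proof settles that case too (Theorem~\ref{degenerate}). When $A=\kk$ is an algebraically closed field, generalized cyclotomic quotients can also be studied through their isomorphism \cite[Th.~B]{BSW20b} with the Kac--Moody quotients of Webster \cite{Web15}. We do not use this isomorphism.

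Our computation of $\End_\cH(\up^n)$ in Section~\ref{sec:end} adapts the comultiplication method of \cite{BSW20a,BSW22}. In Section~\ref{sec:adm} we use Coulembier's correspondence between left tensor ideals and subfunctors \cite{Cou18}, and we express admissibility through bubble series in the spirit of \cite{BSW20b,SW24}. The main new argument is in Section~\ref{sec:wick}. It shows that the inversion relation allows one to permute letters without affecting the validity of the Wick formula, so that only one convenient word of each length and initial letter needs checking. The resulting bases use conjugates of the first dot, as in Lambropoulou's work on Hecke algebras of type~B \cite{Lam99}. In Section~\ref{sec:basis} we pass to bases of reduced diagrams.

\section{The quantum Frobenius Heisenberg category}\label{sec:prelim}

This section fixes notation and records the properties of $\cH$ that we need. They are established in \cite{BSW22} with no restriction on $\kk$.

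\subsection*{Conventions}

The superalgebra $A$ has a finite homogeneous basis $\B$ and an even nondegenerate supersymmetric trace $\tr$. Ideals and submodules are homogeneous, and signs dictated by the Koszul rule are left implicit. The letter $R$ denotes a supercommutative $\kk$-superalgebra, by which we mean only that $rs=(-1)^{\bar r\bar s}sr$. Put $A_R=R\otimes A$ and $D_R=A_R[x^{\pm1}]$, and let $Z_R$ be the even part of the center of $A_R$. For a series $F$ in $x$, we write $[F]_r$ for the coefficient of $x^r$, and $[F]_{\ge r}$, $[F]_{<r}$, etc.\ for its truncations.

The quantum affine wreath product algebra $\AW_n(A)$ is generated by $D^{\otimes n}$ and braid group generators $\sigma_1,\dots,\sigma_{n-1}$, subject to
\[
    \sigma_i\mathbf a=s_i(\mathbf a)\sigma_i,\quad
    \sigma_i-\sigma_i^{-1}=z\tau_i,\quad
    \sigma_ix_i\sigma_i=x_{i+1},\quad
    \sigma_ix_j=x_j\sigma_i\ \ (j\ne i,i+1).
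\]
Here $\mathbf a\in A^{\otimes n}$, and $\tau_i$ is the Casimir element of $A$ in factors $i,i+1$. Factors are numbered from the right, and $p^{(i)}$ denotes $p\in D$ in factor $i$. This algebra is free as a left and as a right $D^{\otimes n}$-module on the positive lifts $\sigma_w$ of the permutations $w$ \cite[\S3.2]{RS20}. There is an isomorphism $\AW_n(A)^\op\cong\AW_n(A^\op)$ fixing the generators.

\subsection*{Diagrams}

The objects of $\cH$ \cite[Def.~3.2]{BSW22} are words in $\up,\dn$. We number the letters of a word from the left, and write $\bep$ for the letter opposite to $\ep$. Upward diagrams satisfy the relations of $\AW_n(A)$, with $x$ drawn as a dot and elements of $A$ as tokens. The category is strictly pivotal, so diagrams may be isotoped and strings may be bent. In particular,
\begin{equation}\label{bend}
    \Hom(X,Y)\cong\Hom(\one,X^*Y)
\end{equation}
by bending the bottom endpoints up on the left. We call the right-hand edge of a diagram the \emph{wall}. Reflection in a horizontal line, with suitable signs, is an isomorphism $\Heis_k(A;z,t)\cong\Heis_{-k}(A;z,t^{-1})^\op$ \cite[Th.~4.2]{BSW22}. Hence downward diagrams satisfy the relations of $\AW_n(A^\op)$, with the first string again next to the wall.

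Changing the sign of a crossing, or moving a label through it, alters a diagram by labelled oriented smoothings of that crossing. If $\sigma$ is a crossing of two upward or two downward strings and $p\in A[x]$ has degree at most $r$, then \cite[Lem.~3.1]{BSW22} gives
\begin{equation}\label{slide}
    \sigma\circ(1\otimes p)-(p\otimes1)\circ\sigma\in A[x]_{\le r}\otimes A[x]_{\le r}.
\end{equation}

Let $C(A)$ be the cocenter of $A$, and let $\Lambda=\Sym(A)\otimes\Sym(A)$ be the free supercommutative superalgebra on two copies of $C(A)[x]$. It acts on every morphism space by inserting bubbles next to the wall \cite[\S9]{BSW22}.

An \emph{$(X,Y)$-matching} pairs the incoming with the outgoing endpoints of a diagram $X\to Y$. A \emph{reduced lift} of it is an unlabelled diagram realizing the matching, without closed strings or self-crossings, in which any two strings cross at most once. Choose one reduced lift of each matching. Let $B_\circ(X,Y)$ be the set obtained by putting a label $bx^r$, with $b\in\B$ and $r\in\Z$, at the terminus of every string. The straightening argument that opens the proof of \cite[Th.~9.2]{BSW22} shows that
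\begin{equation}\label{span}
    B_\circ(X,Y)\text{ spans }\Hom_\cH(X,Y)\text{ over }\Lambda.
\end{equation}
That argument is an induction on the number of crossings, so the label of each string may be put at any other chosen point of the string.

\subsection*{Crossings}

For letters $\ep,\eta$, let $\sigma_{\ep,\eta}\colon\ep\eta\to\eta\ep$ be the crossing in which the string joining bottom left to top right passes \emph{over} if $k\ge0$ and \emph{under} if $k<0$. Composing such crossings gives $\sigma_{\ep,U}\colon\ep U\to U\ep$ for any word $U$.

Put $(L,L')=(\up\dn,\dn\up)$ if $k\ge0$, and $(L,L')=(\dn\up,\up\dn)$ if $k<0$. Let $c_p\colon\one\to L$ and $e_p\colon L\to\one$ be the cup and cap labelled by $p$, and let $\E=\{bx^r:b\in\B,\ 0\le r<|k|\}$. With the crossings just chosen, the sequences
\begin{equation}\label{ses}
    0\to L'\xrightarrow{\ \sigma\ }L\xrightarrow{(e_p)}\one^{\oplus\E}\to0,
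    \qquad
    0\to\one^{\oplus\E}\xrightarrow{(c_p)}L\xrightarrow{\ \sigma\ }L'\to0
\end{equation}
are split exact in the additive envelope. Indeed, $\sigma_{\dn,\up}$ is the first entry of the inverse matrix in the inversion relation of \cite[Def.~3.2]{BSW22}. This gives the first sequence when $k\ge0$ and the second when $k<0$, and rotation gives the other one. From the same definition, \cite[Lem.~3.4]{BSW22} and rotation, we also have:
\begin{equation}\label{R2}
    \text{a double crossing }L'\to L\to L'\text{ with one string on top is }1_{L'}.
\end{equation}

\subsection*{Bubbles and curls}

The map $c\mapsto\tr(c\,\cdot\,)$ identifies $Z_R$ with the even linear maps $C(A)\to R$. Hence a homomorphism $\chi\colon\Lambda\to R$ amounts to a pair of series
\[
    O_\infty\in x^k+x^{k-1}Z_R[[x^{-1}]],\qquad O_0\in t^{-2}+xZ_R[[x]].
\]
We normalize them so that the counterclockwise $(+)$- and $(-)$-bubbles of \cite{BSW22} labelled by $p$ take the values $tz^{-1}\tr[O_\infty p]_0$ and $-tz^{-1}\tr[O_0p]_0$.

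Let $\cH_\chi$ be the category with morphism spaces $\Hom_\cH(X,Y)\otimes_\Lambda R$. It is a left module category over $\cH$. For $p\in D_R$, let $u(p)\colon\one\to\dn\up$ and $v(p)\colon\one\to\up\dn$ be the cups labelled by $p$. Closing them with a cap gives
\begin{equation}\label{bubbles}
\begin{aligned}
    u(p)&\mapsto tz^{-1}\tr[(O_\infty-O_0)p]_0,\\
    v(p)&\mapsto t^{-1}z^{-1}\tr[(O_0^{-1}-O_\infty^{-1})p]_0.
\end{aligned}
\end{equation}
Crossing their two legs, so that the string goes under on its first passage, gives
\begin{equation}\label{curls}
\begin{aligned}
    u(p)&\mapsto t\,v\big([O_\infty p]_{\ge0}+[O_0p]_{<0}\big),\\
    v(p)&\mapsto t^{-1}u\big([O_\infty^{-1}p]_{\ge0}+[O_0^{-1}p]_{<0}\big).
\end{aligned}
\end{equation}
These formulas restate the infinite Grassmannian and curl relations \cite[Th.~4.5, Lem.~5.5]{BSW22}.

\section{Endomorphism algebras}\label{sec:end}

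A \emph{cyclotomic pair} over $R$ consists of monic polynomials $f,g\in Z_R[x]$, of degrees $l,m$, such that $m-l=k$ and $f(0)=t^2g(0)$ is invertible. The expansions of $g/f$ at $\infty$ and at $0$ define a homomorphism $\chi_{f|g}\colon\Lambda\to R$. Put
\[
    \W_n^f=\AW_n(A_R)/(f^{(1)}),\qquad \oW_n^g=\AW_n(A_R^\op)/(g^{(1)}).
\]
We use three known results about these algebras.

\begin{enumerate}[label=(C\arabic*)]
\item\label{C1} The elements $x_1^{r_1}\dotsm x_n^{r_n}\mathbf a\sigma_w$, with $0\le r_i<l$ and $\mathbf a\in\B^{\otimes n}$, form a basis of $\W_n^f$ \cite[Th.~4.10]{RS20}. The same holds for $\oW_n^g$, with $m$ in place of $l$.

\item\label{C2} Suppose that $g(0)=1$, and that $x_i\otimes1-1\otimes x_j$ is invertible in $\W_\mu^f\otimes_R\oW_\nu^g$ for all $i\le\mu$ and $j\le\nu$. Then the actions of \cite[Ths.~6.2, 6.3]{BSW22} combine to an action of the target of the categorical comultiplication \cite[Th.~7.5]{BSW22}. So $\cH$ acts by $R$-linear functors on finitely generated projective supermodules over $\bigoplus_{\mu,\nu}\W_\mu^f\otimes_R\oW_\nu^g$. For the object $V_0=R$ in degree $(0,0)$, we have $\up^nV_0=\W_n^f$, with $\AW_n(A)$ acting by left multiplication. Moreover, $\dn V_0$ is the $R$-dual of $D_R/(g)$, with the natural action of labels.

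\item\label{C3} If $R$ is an algebraically closed field and $f\in R[x]$, then each eigenvalue of $x_i$ on $\W_n^f$ is a root of $f$ times a product of elements $q^{\pm2}$, where $q-q^{-1}$ is an eigenvalue of $z\tau_1$ \cite[Cor.~8.4]{BSW22}.
\end{enumerate}

The results behind \ref{C1} and \ref{C2} are written for commutative scalars, and are applied over supercommutative scalars in \cite[\S8]{BSW22}. We do the same. The proofs are unchanged, since $f$ and $g$ are even and central.

We will approximate the universal bubble series by rational functions. In this paragraph, let $O_\infty,O_0$ be the series of the identity map of $\Lambda$. Let $\Lambda_d$ be the subalgebra generated by the $\B$-coordinates of the coefficients of $[O_\infty]_{\ge k-d}$ and $[O_0]_{\le d}$. It is finitely generated, and $\Lambda=\bigcup_d\Lambda_d$. For $l,m\ge2d+2$ with $m-l=k$, and an even indeterminate $s$, put
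\begin{equation}\label{approx}
    f=x^l+sx^{d+1}+t^2,\qquad g=x^l[O_\infty]_{\ge k-d}+t^2[O_0]_{\le d}.
\end{equation}
This is a cyclotomic pair over $\Lambda_d[s]$ with $g(0)=1$. The expansions of $g/f$ agree with $O_\infty$ in degrees $\ge k-d$ and with $O_0$ in degrees $\le d$. Thus \emph{$\chi_{f|g}$ restricts to the inclusion on $\Lambda_d$}.

\begin{theo}\label{end}
Over any commutative ring $\kk$, the natural maps
\[
    \AW_n(A)\otimes\Lambda\to\End_\cH(\up^n),\qquad
    \AW_n(A^\op)\otimes\Lambda\to\End_\cH(\dn^n)
\]
are isomorphisms for all $n\ge0$.
\end{theo}

\begin{proof}
It suffices to treat the first map, for all $k$ and $t$. Indeed, the case $n=0$ identifies $\Lambda$ with $\End_\cH(\one)$, and reflection then gives the second map. Surjectivity follows from \eqref{span}.

Suppose that $\sum_i\phi_i\otimes\theta_i$ lies in the kernel, where the $\phi_i$ are distinct monomials $x_1^{r_1}\dotsm x_n^{r_n}\mathbf a\sigma_w$. After multiplying by a power of $x_1\dotsm x_n$, all exponents are nonnegative. Choose $d$ with every $\theta_i\in\Lambda_d$, and take $f,g$ as in \eqref{approx} with $l$ larger than all the exponents.

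Let $K$ be the even part of $\Lambda_d$. Let $R$ be the localization of $\Lambda_d[s]$ at the polynomials in $K[s]$ whose coefficients generate the unit ideal of $K$. An element of $\Lambda_d$ annihilated by such a polynomial is annihilated by each of its coefficients. So $\Lambda_d\to R$ is injective.

We check the invertibility hypothesis of \ref{C2} over $R$. As a $K$-module, $\Lambda_d$ is generated by $1$ and its finitely many odd generators. Since $g$ does not involve $s$, it follows from \ref{C1} that $x_j\in\oW_\nu^g$ is a root of a monic polynomial $h\in K[x]$. The algebra $\W_\mu^f$ is defined and free over $K[s]$. Let $\delta\in K[s]$ be the determinant of multiplication by $h(x_i)$ on it.

Reduce modulo a maximal ideal of $K$, with residue field $\kappa$. A root $\lambda$ of $f$ in an algebraic closure of $\kappa(s)$ satisfies $s=-(\lambda^l+t^2)\lambda^{-d-1}$, so it is transcendental over $\kappa$. By \ref{C3}, so is every eigenvalue of $x_i$. The roots of $h$ are algebraic over $\kappa$, so the reduction of $\delta$ is nonzero. This holds for every maximal ideal, so $\delta$ is a unit in $R$ and $h(x_i)$ is invertible. Now $x_i\otimes1-1\otimes x_j$ divides $h(x_i)\otimes1-1\otimes h(x_j)=h(x_i)\otimes1$, and is invertible too.

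Let $\chi\colon\Lambda\to R$ give the action of bubbles on $V_0$, and let $O_\infty,O_0$ now be its series. For all $p\in D$, the cup $u(fp)$ acts as zero on $V_0$. By \eqref{bubbles} and the nondegeneracy of $\tr$, we get $O_\infty f=O_0f$. This common value is a monic polynomial of degree $m$. By \eqref{curls} it annihilates $\dn V_0$, so it equals $g$. Therefore $\chi=\chi_{f|g}$.

Evaluating our relation on $V_0$ now gives $\sum_i\phi_i\theta_i=0$ in $\W_n^f$. By \ref{C1}, each $\theta_i$ vanishes in $R$, hence in $\Lambda$.
\end{proof}

\begin{rem}
Even for $\kk=\Z$, passing to the field of fractions can lose information, since $\Lambda$ may have torsion. For example, let $A$ be the exterior algebra on $y_1,y_2,y_3$, regarded as purely even. It is symmetric, and $y_1y_2$ has order two in $C(A)$.
\end{rem}

\section{Admissible quotients}\label{sec:adm}

Fix $\chi\colon\Lambda\to R$ and put $P(X)=\Hom_{\cH_\chi}(\one,X)$. By Theorem~\ref{end}, we have $P(\one)=R$, and the maps $u$ and $v$ identify $D_R$ with $P(\dn\up)$ and with $P(\up\dn)$.

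A \emph{left tensor ideal} of $\cH_\chi$ is an ideal closed under $1_X\otimes-$ for all $X$. A \emph{subfunctor} of $P$ is a family of $R$-submodules $N(X)\subseteq P(X)$ closed under composition with morphisms. The assignment $\cI\mapsto\cI(\one,-)$ is an inclusion-preserving bijection from left tensor ideals to subfunctors; see \cite[\S3]{Cou18}. Its inverse takes $\cI(X,Y)$ to be the preimage of $N(X^*Y)$ under \eqref{bend}. This is a left tensor ideal because, after bending, composition on either side and tensoring on the left all become composition on top.

\begin{defin}
A two-sided ideal $I\subseteq D_R$ is \emph{admissible} for $\chi$ if $O_\infty p=O_0p$ for all $p\in I$. The common value is then a Laurent polynomial, and $J=O_\infty I$ is a two-sided ideal of $D_R$. We write $\cH(\chi,I)$ for the quotient of $\cH_\chi$ by the left tensor ideal generated by $I\subseteq\End(\up)$.
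\end{defin}

The zero ideal is always admissible, so $\cH$ itself is an example. For a cyclotomic pair, $I=(f)$ is admissible for $\chi_{f|g}$, and $J=(g)$. We denote the resulting category by $\cH_R(f|g)$. When $g(0)\in\kk^\times$, it is the generalized cyclotomic quotient of \cite[\S8]{BSW22}, by \cite[Lem.~8.2]{BSW22}. Finally, if $k=0$, $t=1$ and $O_\infty=O_0=1$, then every two-sided ideal is admissible.

\begin{lem}\label{stable}
Let $I,J$ be $R$-submodules of $D_R$. There is a subfunctor $N$ with
\begin{equation}\label{trunc}
    N(\one)=0,\qquad N(\dn\up)=u(I),\qquad N(\up\dn)=v(J)
\end{equation}
if and only if $I$ is an admissible ideal and $J=O_\infty I$. In that case $u(I)$ and $v(J)$ generate the same subfunctor, and it satisfies \eqref{trunc}.
\end{lem}

\begin{proof}
Such a subfunctor exists exactly when the three submodules in \eqref{trunc} are stable under all morphisms between $\one$, $\dn\up$ and $\up\dn$. By \eqref{span}, it is enough to test labels, caps, and one crossing in each direction.

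Stability under labels on the two legs says that $I$ and $J$ are two-sided ideals. Given this, \eqref{bubbles} and the nondegeneracy of $\tr$ show that stability under caps is equivalent to
\[
    O_\infty p=O_0p\quad(p\in I),\qquad O_\infty^{-1}p'=O_0^{-1}p'\quad(p'\in J).
\]
By \eqref{curls}, stability under crossings then says that $O_\infty I\subseteq J$ and $O_\infty^{-1}J\subseteq I$, that is, $J=O_\infty I$. If $I$ is admissible and $p'=O_\infty p=O_0p$, then $O_\infty^{-1}p'=p=O_0^{-1}p'$, so the condition on $J$ is automatic. The two crossings carry $u(I)$ and $v(J)$ onto each other, which gives the last assertion.
\end{proof}

For two-sided ideals $I,J\subseteq D_R$, put $\W_n^I=\AW_n(A_R)/(I^{(1)})$ and $\oW_n^J=\AW_n(A_R^\op)/(J^{(1)})$.

\begin{lem}\label{cyc}
For $\cC=\cH(\chi,I)$, we have $\End_\cC(\up^n)=\W_n^I$ and $\End_\cC(\dn^n)=\oW_n^J$.
\end{lem}

\begin{proof}
By Theorem~\ref{end} and \eqref{bend}, the kernel of $\AW_n(A_R)\to\End_\cC(\up^n)$ is spanned by the elements $\phi\circ u(p)$, with $p\in I$ and $\phi\colon\dn\up\to\dn^n\up^n$ a labelled reduced lift. If $\phi$ joins its two bottom endpoints, we may take it to begin with a cap, and the composite is zero. Otherwise we may take
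\[
    \phi=(h\otimes h')\circ(1_\dn\otimes c\otimes1_\up),
\]
where $c$ consists of $n-1$ nested cups, and $h,h'$ are labelled downward and upward braids. After unbending, the composite is $\pm h'p^{(1)}h^*$, which lies in $(I^{(1)})$. The second statement is proved in the same way, using $v(J)$.
\end{proof}

\section{Wick decomposition}\label{sec:wick}

Let $N\subseteq P$ be any subfunctor with $N(\one)=0$, and put $M=P/N$. The tensor product of morphisms induces maps $M(X)\otimes_RM(Y)\to M(XY)$, because $c\otimes\xi=(c\otimes1)\circ\xi=\pm(1\otimes\xi)\circ c$.

For a nonempty word $X=X_1\dotsm X_n$, let $X^{(j)}$ be the word obtained by deleting $X_1$ and $X_j$. Put
\[
    \gamma_j=1_{X_1}\otimes\sigma_{X_j,\,X_2\dotsm X_{j-1}}\otimes1_{X_{j+1}\dotsm X_n}\colon X_1X_jX^{(j)}\to X.
\]
The \emph{Wick map} is
\[
    \Phi_X\colon\bigoplus_{j:\,X_j=\bar X_1}M(X_1X_j)\otimes_RM(X^{(j)})\to M(X),\qquad
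    c\otimes\xi\mapsto\gamma_j\circ(c\otimes\xi).
\]
It places a cup to the left of a diagram and moves the right leg of the cup to position $j$. A string cannot in general be moved past a cup or a crossing of $\cH$ without error terms. We need the following cases in which it can.

\begin{lem}\label{pass}
Let $\ep$ be a letter, let $\sigma=\sigma_{\ep,\bep}$, and let $p\in\E$.
\begin{enumerate}
\item We have $(\sigma\otimes1_\ep)\circ\sigma_{\ep,\ep\bep}=\sigma_{\ep,\bep\ep}\circ(1_\ep\otimes\sigma)$.
\item If $L=\ep\bep$, then $\sigma_{\ep,L}\circ(1_\ep\otimes c_p)=c_p\otimes1_\ep$.
\item If $L=\bep\ep$, then $(e_p\otimes1_\ep)\circ\sigma_{\ep,L}=1_\ep\otimes e_p$.
\end{enumerate}
\end{lem}

\begin{proof}
In (a), the three strings are layered one above another, and the triangle they bound is not cyclically oriented. After bending, this is a relation in the braid group on three upward strings.

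The left side of (b) is $(1_\ep\otimes\sigma)\circ(\sigma_{\ep,\ep}\otimes1_{\bep})\circ(1_\ep\otimes c_p)$. Put $p$ on the left leg of the cup and move it up through $\sigma_{\ep,\ep}$. By \eqref{slide}, the error is a sum of terms $p'\otimes(\sigma\circ c_{p''})$ with $p''\in\E$. These vanish by \eqref{ses}. In the main term, the moving string and the unlabelled cup bound a bigon. This bigon is oriented in the same way as the bubble $e_1\circ c_1$, so \eqref{R2} removes it.

For (c), put $p$ on the right leg of the cap and move it down through $\sigma_{\ep,\ep}$. The error terms are $(e_{p'}\circ\sigma)\otimes p''$ with $p'\in\E$, and they vanish by \eqref{ses}. Again \eqref{R2} removes the remaining bigon.
\end{proof}

\begin{lem}\label{reorder}
Let $X=\bep\,U\bep\ep V$, $X'=\bep\,U\ep\bep V$ and $X''=\bep\,UV$, for words $U,V$. Suppose that $\Phi_{X''}$ is bijective. Then $\Phi_X$ is bijective if and only if $\Phi_{X'}$ is.
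\end{lem}

\begin{proof}
Write $T(X)$ for the source of $\Phi_X$. The summands of $T(X'')$ are indexed by the letters $\ep$ in $U$ and $V$. Both $T(X)$ and $T(X')$ have one further summand, indexed by the displayed $\ep$. In both cases it is $M(\bep\ep)\otimes_RM(U\bep V)$, and we call it the middle summand.

Define $T(X')\to T(X)$ to be the identity on the middle summand. On the other summands, apply $\sigma=\sigma_{\ep,\bep}$ to the two displayed letters in the second tensor factor. The Wick maps intertwine this with the map $M(X')\to M(X)$ induced by $\sigma$. For a letter of $U$ this is the interchange law, for the middle summand it is the definition of $\gamma_j$, and for a letter of $V$ it is Lemma~\ref{pass}(a).

Suppose that $L=\bep\ep$. Define $T(X)\to T(X'')^{\oplus\E}$ to be zero on the middle summand, and to apply the caps $e_p$ on the others. We obtain a diagram
\[
\begin{array}{ccccccccc}
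0&\to&T(X')&\to&T(X)&\to&T(X'')^{\oplus\E}&\to&0\\
&&\downarrow&&\downarrow&&\downarrow&&\\
0&\to&M(X')&\to&M(X)&\to&M(X'')^{\oplus\E}&\to&0
\end{array}
\]
whose vertical arrows are Wick maps. The rows are exact because \eqref{ses} is split. The right square commutes on the three kinds of summand by the interchange law, by $e_p\circ\sigma=0$, and by Lemma~\ref{pass}(c), respectively. The five lemma gives the result.

If $L=\ep\bep$, then the cups $c_p$ give an exact sequence
\[
    0\to T(X'')^{\oplus\E}\to T(X')\to T(X)\to0.
\]
It maps to the corresponding sequence for $M$, by the interchange law and Lemma~\ref{pass}(b). The five lemma applies again.
\end{proof}

Say that a string has \emph{type $+$} if the wall lies on its right as one travels along it, and \emph{type $-$} otherwise. Upward strings and the cups $u(p)$ have type $+$. Downward strings and the cups $v(p)$ have type $-$. The type depends only on the endpoints. Let $n_\pm(\pi)$ be the number of strings of each type in a matching $\pi$.

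\begin{theo}\label{wick}
Let $I$ be admissible for $\chi$, let $J=O_\infty I$, and let $\cC=\cH(\chi,I)$. Then all the Wick maps for $M=\Hom_\cC(\one,-)$ are isomorphisms. By iteration and bending, they give isomorphisms of $R$-supermodules
\[
    \Hom_\cC(X,Y)\cong\bigoplus_\pi\,(D_R/I)^{\otimes n_+(\pi)}\otimes(D_R/J)^{\otimes n_-(\pi)},
\]
where $\pi$ runs over the $(X,Y)$-matchings and all tensor products are over $R$.
\end{theo}

\begin{proof}
The second statement follows from the first and Lemma~\ref{stable}. Both sides of $\Phi_X$ are zero unless $X$ has equally many letters of each kind. By induction on the length and Lemma~\ref{reorder}, we may permute all letters of $X$ except the first. So we may assume that
\[
    X=\bep\,\ep^n\,\bep^{\,n-1}.
\]

First let $\chi$ be the identity of $\Lambda$ and let $I=0$. Bend the first letter down on the left and the last $n-1$ letters down on the right. Since $P(\bep\ep)=D\otimes\Lambda$, the Wick map becomes
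\begin{equation}\label{parabolic}
    \bigoplus_{i=0}^{n-1}D\otimes\End_\cH(\ep^{n-1})\to\End_\cH(\ep^n),\qquad
    p\otimes h\mapsto(\sigma_{\ep,\ep^i}\otimes1)\circ(p\otimes h).
\end{equation}
The braids $\sigma_{\ep,\ep^i}\otimes1$ lift the shortest representatives of the cosets of $\mathfrak S_{n-1}$ in $\mathfrak S_n$. So \eqref{parabolic} is bijective by Theorem~\ref{end} and the basis of $\AW_n$. By base change, the Wick map $\Phi_X^P$ for $P$ is bijective for every $\chi$.

Now let $N$ be the subfunctor with $M=P/N$. By right exactness of the tensor product, it remains to show that $N(X)$ is contained in
\[
    N'=\sum_j\gamma_j\circ\big(N(\bep\ep)\otimes P(X^{(j)})+P(\bep\ep)\otimes N(X^{(j)})\big).
\]
By Lemma~\ref{stable}, $N$ is generated by $N(\bep\ep)$. So $N(X)$ is spanned by the elements $\phi\circ c$, where $c\in N(\bep\ep)$ and $\phi\colon\bep\ep\to X$ is a labelled reduced lift. By \eqref{span}, we are free to choose the lifts and the positions of the labels. There are two cases.

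Suppose that $X_1$ is joined to a top endpoint $X_j$, so that $2\le j\le n+1$. The letters $X_2,\dots,X_{j-1}$ are equal, so they belong to distinct strings. We may therefore choose $\phi=\gamma_j\circ(c'\otimes\phi')$, where $c'$ is a labelled cup and $\phi'\colon\bep\ep\to X^{(j)}$ is a labelled reduced lift. Then $\phi\circ c=\gamma_j\circ(c'\otimes(\phi'\circ c))$ lies in $N'$.

Otherwise $X_1$ is joined to the first bottom endpoint, and we may choose $\phi=1_{\bep}\otimes\phi'$ with $\phi'\colon\ep\to\ep^n\bep^{\,n-1}$. By the surjectivity of \eqref{parabolic}, $\phi'$ is a sum of morphisms $(\sigma_{\ep,\ep^{j-2}}\otimes1)\circ(p\otimes\xi)$ with $p\in D$ and $\xi\in P(X^{(j)})$. So $\phi\circ c$ is a sum of terms
\[
    \pm\gamma_j\circ\big(((1_{\bep}\otimes p)\circ c)\otimes\xi\big).
\]
These also lie in $N'$.
\end{proof}

The theorem cannot be extended to any other left tensor ideal.

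\begin{cor}\label{iff}
Let $\cI$ be a left tensor ideal of $\cH$, and let $\chi\colon\Lambda\to R=\Lambda/\cI(\one,\one)$ be the quotient map. The following are equivalent:
\begin{enumerate}
\item $\cI$ is generated by endomorphisms of $\one$, $\up$ and $\dn$;
\item $\cH/\cI=\cH(\chi,I)$ for an admissible ideal $I$;
\item all the Wick maps for $\Hom_{\cH/\cI}(\one,-)$ are injective.
\end{enumerate}
\end{cor}

\begin{proof}
By Lemma~\ref{stable}, the image $I$ of $\cI(\up,\up)$ in $D_R$ is admissible, and the full functor $\cH(\chi,I)\to\cH/\cI$ is bijective on the endomorphisms of $\one$, $\up$ and $\dn$. Both (a) and (b) say that this functor is faithful. If it is, then (c) holds by Theorem~\ref{wick}. Conversely, (c) and Theorem~\ref{wick} show, by induction on the length of $X$, that the functor is injective on each $\Hom(\one,X)$.
\end{proof}

\begin{cor}\label{PBW}
For every two-sided ideal $I\subseteq D_R$ and every $n\ge1$, the map
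\[
    \bigoplus_{j=1}^n\W_{n-1}^I\otimes_RD_R/I\to\W_n^I,\qquad
    h\otimes p\mapsto\sigma_j\dotsm\sigma_{n-1}\,h\,\sigma_{n-1}^{-1}\dotsm\sigma_1^{-1}\,p^{(1)},
\]
is bijective. Hence $\W_n^I$ is a direct sum of $n!$ copies of $(D_R/I)^{\otimes n}$.
\end{cor}

\begin{proof}
Take $k=0$, $t=1$ and $O_\infty=O_0=1$, so that $I$ is admissible. By Lemma~\ref{cyc}, the displayed map is $\Phi_{\dn^n\up^n}$ after unbending.
\end{proof}

For example, let $A=\kk[y]/(y^2)$ and $I=(y,x-1)^2$. Then $D/I$ has rank $3$, so $I$ is not generated by a monic polynomial. The algebra $\W_n^I$ is free of rank $3^nn!$.

\section{Basis theorems}\label{sec:basis}

Let $f,g$ be a cyclotomic pair over $R$, and let $\cC=\cH_R(f|g)$. Let $B_{l|m}(X,Y)$ be the set of elements of $B_\circ(X,Y)$ whose labels $bx^r$ satisfy
\[
    0\le r<l\ \text{ on strings of type }+,\qquad 0\le r<m\ \text{ on strings of type }-.
\]
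Call a morphism between two words of equal length \emph{small} if it is a sum of morphisms that factor through shorter words.

\begin{lem}\label{super}
Let $Z$ and $Z'$ each have $\mu$ letters $\up$ and $\nu$ letters $\dn$. There is a surjection
\[
    \W_\mu^f\otimes_R\oW_\nu^g\to\Hom_\cC(Z,Z')/(\text{small morphisms})
\]
under which a composite of crossings and labels is the image of the tensor product of its upward part and its downward part.
\end{lem}

\begin{proof}
The smoothing of a sideways crossing is small. So, modulo small morphisms, sideways crossings do not depend on their signs and commute with labels. By \eqref{ses} and \eqref{R2}, they are also mutually inverse. The braid relations then show that they commute with upward and downward crossings.

We may therefore use sideways crossings to sort the letters. This gives a map from $\AW_\mu(A_R)\otimes_R\AW_\nu(A_R^\op)$ with the stated property, and it is surjective by \eqref{span}. Either the first upward string or the first downward string can be moved next to the wall, so the map kills the ideals generated by $f^{(1)}\otimes1$ and $1\otimes g^{(1)}$.
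\end{proof}

\begin{theo}\label{GCQ}
For every cyclotomic pair $f,g$ over $R$ and every choice of reduced lifts, $\Hom_{\cH_R(f|g)}(X,Y)$ is a free $R$-supermodule with basis $B_{l|m}(X,Y)$.
\end{theo}

\begin{proof}
By Theorem~\ref{wick}, this space is free of rank $|B_{l|m}(X,Y)|$. A one-sided inverse of a square matrix over $R$ is two-sided, as one sees in a finitely generated, hence Noetherian, subring. So it suffices to prove spanning. By \eqref{bend}, we need only consider $M(X)=\Hom_\cC(\one,X)$ with $X=X_1\dotsm X_n$.

\emph{Step 1: a filtration.} A \emph{chain} consists of words $Z_0=\one,Z_1,\dots,Z_n=\one$ and morphisms $\phi_i\colon Z_{i-1}\to X_iZ_i$ in $\cC$. It represents the element
\[
    (1_{X_1\dotsm X_{n-1}}\otimes\phi_n)\circ\dotsb\circ(1_{X_1}\otimes\phi_2)\circ\phi_1\in M(X).
\]
Its \emph{weight} is the sum of the lengths $|Z_i|$. Let $F_w$ be the span of the chains of weight at most $w$. These submodules exhaust $M(X)$, since we may take $Z_i=X_{i+1}\dotsm X_n$ for $i\ge1$.

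Let $\phi_i^\flat\colon\bar X_iZ_{i-1}\to Z_i$ be obtained from $\phi_i$ by bending. If $\phi_i$ factors through a word shorter than $Z_{i-1}$, we can lower the weight by absorbing the first factor into $\phi_{i-1}$. If $\phi_i^\flat$ factors through a word shorter than $Z_i$, we can lower the weight by absorbing the second factor into $\phi_{i+1}$. Hence $F_w/F_{w-1}$ is spanned by chains with $|Z_i|=|Z_{i-1}|\pm1$ for all $i$.

In such a chain, one of $\phi_i,\phi_i^\flat$ is a morphism between words of equal length. Call it the $i$-th \emph{link}. The class of the chain depends on each link only modulo small morphisms. Let $\mu_i$ and $\nu_i$ count the letters $\up$ and $\dn$ in $Z_i$, and put $\mu_i'=\max(\mu_{i-1},\mu_i)$. Define
\[
    Q^+=\W^f_{\mu_n'}\otimes_{\W^f_{\mu_{n-1}}}\dotsb\otimes_{\W^f_{\mu_2}}\W^f_{\mu_2'}\otimes_{\W^f_{\mu_1}}\W^f_{\mu_1'},
\]
and define $Q^-$ in the same way from $\oW^g$ and the $\nu_i$. A morphism between reorderings of $Z_i$ can be transferred between the two adjacent links. So, by Lemma~\ref{super}, there is a map
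\[
    Q^+\otimes_RQ^-\to F_w/F_{w-1}
\]
that recovers the class of any chain with these $\mu_i,\nu_i$ from the upward and downward parts of its links. The upward parts form the strings of type $+$ in the whole diagram, and the downward parts form those of type $-$.

\emph{Step 2: normal forms.} The spanning statement in \ref{C1}, and its image in the opposite algebra, give
\begin{align*}
    \W^f_{\mu+1}&=\sum_{j,\,b,\,0\le r<l}\W_\mu^f\,(bx^r)^{(\mu+1)}\,\sigma_\mu\dotsm\sigma_j,\\
    \oW^g_{\nu+1}&=\sum_{j,\,b,\,0\le r<m}\sigma_j\dotsm\sigma_\nu\,(bx^r)^{(\nu+1)}\,\oW_\nu^g.
\end{align*}
Here $b\in\B$, and empty products of crossings are included.

In $Q^+$, treat the links in the order $i=1,\dots,n$. If $\mu_i<\mu_{i-1}$, apply the first formula and transfer the factor in $\W^f_{\mu_i}$ to the next link. Otherwise transfer the whole link. In $Q^-$, work in the reverse order, applying the second formula when $\nu_{i-1}<\nu_i$. We call the resulting tensors \emph{normal forms}. They span $Q^+\otimes_RQ^-$.

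The choices of the indices $j$ correspond bijectively to the matchings in which $\mu_i$ strings of type $+$ and $\nu_i$ strings of type $-$ pass beneath the gap between $X_i$ and $X_{i+1}$. In a normal form, two strings of the same type cross at most once. A string of type $+$ has a label with $0\le r<l$ at its right end. A string of type $-$ has a label with $0\le r<m$ at its left end. In both cases that end is the terminus.

Now apply the same procedure to a tensor of unlabelled braids in which no two strings cross twice. Only the braid and skein relations are needed, and these create no dots. The result is the unlabelled normal form of the same matching, plus a combination of dotless normal forms with fewer crossings.

\emph{Step 3: reduced lifts are chains.} Take a reduced lift. Among the paths from a given gap to the wall, one with the fewest intersections with the diagram meets each string at most once. To see this, consider two consecutive intersections with one string. Any other string that crosses it between these points does so only once, so must also cross the path between them. Rerouting the path alongside the first string therefore saves at least two intersections.

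Using a shortest-path tree in the graph of regions, we can choose such paths for all the gaps, and draw them disjointly. They cut the lift into a chain in which $Z_i$ records exactly the strings passing beneath the $i$-th gap. Each link is a reduced diagram all of whose strings go from bottom to top, so it is isotopic to a composite of crossings.

Thus, by Step 2, an element of $B_{l|m}(\one,X)$ is congruent, modulo lower weight, to the corresponding normal form plus normal forms with fewer crossings. In the latter terms the exponent at each terminus is unchanged. So is the type of the string ending there, because the $\mu_i,\nu_i$ are unchanged. Induction on the number of crossings shows that the elements of weight $w$ in $B_{l|m}(\one,X)$ span $F_w/F_{w-1}$. Induction on $w$ completes the proof.
\end{proof}

The next corollary shows that the labelling of indecomposable objects given by the equivalence \cite[Th.~8.7]{BSW22} remains valid without genericity.

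\begin{cor}\label{indec}
The surjection in Lemma~\ref{super} is an isomorphism. If $R$ is finite dimensional over a field, then the indecomposable objects in the Karoubi envelope of the $\Pi$-envelope of $\cH_R(f|g)$ correspond bijectively, up to even isomorphism, to the indecomposable projective supermodules over $\bigoplus_{\mu,\nu}\W_\mu^f\otimes_R\oW_\nu^g$.
\end{cor}

\begin{proof}
Let $Z,Z'$ have length $h$, and use the filtration of $M(Z^*Z')$ from the last proof. The basis elements whose strings all join $Z$ to $Z'$ have weight $h^2$. A small morphism is a sum of chains with $|Z_h|<h$ and $|Z_i|=\min(i,2h-i)$ for $i\ne h$. So it lies in $F_{h^2-1}$, which is spanned by other basis elements. The basis elements of weight $h^2$ therefore remain independent modulo small morphisms. They also span the quotient, since by Step 3 all other basis elements are small. Their number is the rank of $\W_\mu^f\otimes_R\oW_\nu^g$, which proves the first statement.

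Under the additional hypothesis, the envelope is Krull--Schmidt. Each indecomposable object is a summand of a word, or its parity shift, of some least length $h$. Those with a given $h$ correspond to the indecomposable summands of words of length $h$ and their shifts, taken modulo small morphisms. Now apply the first statement.
\end{proof}

Letting $l$ and $m$ grow gives the basis theorem for $\cH$ itself.

\begin{theo}\label{affine}
Let $\kk$ be any commutative ring. Then $\Hom_{\Heis_k(A;z,t)}(X,Y)$ is a free right $\Sym(A)\otimes\Sym(A)$-supermodule with basis $B_\circ(X,Y)$.
\end{theo}

\begin{proof}
Spanning is \eqref{span}. Suppose that $\sum_i\phi_i\theta_i=0$, with distinct $\phi_i\in B_\circ(X,Y)$ and all $\theta_i\in\Lambda_d$. After adding dots at all termini, the exponents are nonnegative. Take $f,g$ as in \eqref{approx}, over $R=\Lambda_d[s]$, with $l$ and $m$ larger than all the exponents. Then $\phi_i\in B_{l|m}(X,Y)$, so Theorem~\ref{GCQ} gives $\theta_i=\chi_{f|g}(\theta_i)=0$.
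\end{proof}

We finish with the degenerate Heisenberg category of \cite{Bru18}. Let $R$ be a commutative algebra over a field $\kk$, and let $f,g\in R[x]$ be monic of degrees $l,m$ with $k=m-l$. The generalized cyclotomic quotient \cite[\S5]{BSW20b} is obtained by specializing the counterclockwise bubble series $O\in x^k+x^{k-1}R[[x^{-1}]]$ to $g/f$ and imposing $f(x)=0$ on an upward string next to the wall.

\begin{theo}\label{degenerate}
In this degenerate generalized cyclotomic quotient, $B_{l|m}(X,Y)$ is an $R$-basis of $\Hom(X,Y)$.
\end{theo}

\begin{proof}
Take $A=\kk$ and $D=\kk[x]$, and ignore the distinction between over and under. The proofs of Theorems~\ref{wick} and~\ref{GCQ} do not use the invertibility of $x$, so we need only supply their inputs.

Pivotality and \eqref{slide}--\eqref{R2} are in \cite{Bru18}. The analogue of Theorem~\ref{end} is contained in the basis theorem \cite[Th.~6.4]{BSW23}. The spanning statement in \ref{C1} is standard over any commutative ring; see \cite[\S7.5]{Kle05}. By \cite[\S3]{BSW20b}, the right sides of \eqref{bubbles} and \eqref{curls} become, up to sign,
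\[
    [Op]_{-1},\qquad[O^{-1}p]_{-1},\qquad v([Op]_{\ge0}),\qquad u([O^{-1}p]_{\ge0}).
\]
So Lemma~\ref{stable} holds, with the same proof, if admissibility is taken to mean $OI\subseteq R[x]$ and we put $J=OI$. This applies to $I=(f)$, with $J=(g)$.
\end{proof}

\end{document}
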